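# Counting Instead of Identifying: Near-Optimal Approximate $k$-Nearest-Neighbor Computations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many coordinates must be read to return $k+h$ out of $n$ points that include the $k$ nearest neighbors of a query point. LeJeune, Baraniuk, and Heckel (2019) bound this number by a sum $N(h)$ of inverse squared gaps. We give an algorithm whose cost is, up to logarithmic factors, an explicit quantity $N^*=O(N(h))$ that can be smaller by a factor of order $n$. We prove matching lower bounds for the same $h$ and for algorithms that read coordinates in any way. They hold instance by instance on binary data when $k$ is small, and in a local minimax sense for every $k$. For large $k$, we show that no algorithm is instance-optimal.

## 1 INTRODUCTION

A distance between high-dimensional points can be estimated from a few coordinates. The work needed to answer a nearest-neighbor query can therefore depend on how well the distances are separated.

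LeJeune et al. (2019) use this to find a set of $k+h$ points containing the $k$ nearest neighbors. Their algorithm finds $k$ points that are provably closer than $n-k-h$ others, and keeps refining the $h$ points in between. Their lower bound is restricted to uniform sampling. It is compared with their upper bound only after doubling $h$, and under an equality condition on the distances.

We show that neither the near points nor the middle points need to be examined in full. Each discarded point must be shown to lie beyond some threshold. On the near side, it suffices to certify that the *number* of points below the threshold is at least $k$, and this can be done from random subsets of the points. Theorem 1 gives the resulting complexity $N^*$. On some instances, it lowers the earlier bound from order $n^2$ to nearly linear in $n$.

Theorem 2 shows that $N^*$ is the right complexity when the failure probability is polynomially small. The proof shows that a faster algorithm must discard some point after barely reading it. It also cannot notice when enough near points are moved across the threshold to make that point a nearest neighbor. Theorem 3 shows that for large $k$ the lower bound cannot be made fully instance-wise.

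## 2 RELATED WORK ON $k$-NN AND BANDITS

Adaptive coordinate sampling for exact $k$-NN is due to Bagaria et al. (2021). The algorithm of LeJeune et al. builds on that of Heckel et al. (2018) for approximate ranking. In bandit terms, the task is to find any $n-k-h$ of the $n-k$ largest arms. Chaudhuri and Kalyanakrishnan (2019) study this problem and obtain a gap-dependent bound of the same form as $N(h)$. Degenne and Koolen (2019) solve general problems with several correct answers as the failure probability tends to zero, a limit that hides the cost of searching.

For $h=0$, much sharper logarithmic factors are known (Chen et al., 2017; Simchowitz et al., 2017). For the best arm, see also Aronow et al. (2026) and Yao et al. (2026). We do not improve on these results.

Each half of our algorithm has precedents.

- **Finding.** Searching random subsets at several precisions is the idea behind Hyperband (Li et al., 2018). Katz-Samuels and Jamieson (2020) use it to find arms above a known threshold. Li and Cheung (2026) settle the case of one such arm, and our quantity Find extends their search term to many arms.
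- **Counting.** Counting arms beyond a known threshold is studied by Tabata et al. (2021), and for two separated groups of coins by Lee and Valiant (2021). Wang et al. (2022) study worst-case rates for quantiles of arm means. Our telescoping estimator adapts the multilevel Monte Carlo method of Giles and Haji-Ali (2019).

In the lower bound, the argument that swaps two points follows Simchowitz et al. (2017), Chen et al. (2017), and Li and Cheung (2026). The comparison of balanced with independent labels is an adaptive version of an idea of Han and Niles-Weed (2024). Theorem 3 uses collision testing, as in Goldreich and Ron (2000).

## 3 PROBLEM STATEMENT

We are given $\mathbf x,\mathbf x_1,\dots,\mathbf x_n\in[-\frac12,\frac12]^m$. A *query* reads one coordinate of one point $\mathbf x_i$, and so reveals one of the $m$ terms, each in $[0,1]$, whose average is
$$d_i=\tfrac1m\|\mathbf x-\mathbf x_i\|_2^2 .$$
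For the analysis, number the points so that $d_1\le\dots\le d_n$, breaking ties by original index. Set $d_0=-\infty$, $d_{n+1}=\infty$, and $\Delta_{i,j}=|d_i-d_j|$.

Fix $k\ge1$ and $h\ge0$ with $\ell=n-k-h\ge1$. An algorithm discards a set $F$ of $\ell$ points and returns the rest. It is correct if it returns $k$ points none of which is farther than a point of $F$. Data are *binary* if all coordinates are $\pm\frac12$.

Up to logarithmic factors, Theorem 1 of LeJeune et al. bounds the cost by
$$N(h)=\sum_{i\le k}\min(\Delta_{i,k+h+1}^{-2},m)+h\min(\Delta_{k,k+h+1}^{-2},m)+\sum_{i>k+h}\min(\Delta_{k,i}^{-2},m).$$
Below, $C$ denotes absolute constants, and $\widetilde O$ hides powers of $\log(nm/\delta)$, where $\delta$ is the failure probability.

## 4 THE COUNTING $k$-NN ALGORITHM

Let $J=\lceil\log_4m\rceil$, $t_j=\min(4^j,m)$, and $L=\lceil C_0\log(nm/\delta)\rceil$ for a large constant $C_0$. The algorithm fixes a uniformly random order of the points. For $0\le j<J$, let $\hat d_{i,j}$ be the estimate of $d_i$ from $\lceil8L4^j\rceil$ independent uniform coordinates. Each estimate is computed when first needed and then stored.

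Divide $[0,1]$ into $2^{J+1}$ closed cells of equal length. A *probe* of a cell $I$ with budget $B$ works as follows.

**Labels.** At level $j<J$, an unlabeled point becomes *close* if $\hat d_{i,j}+2^{-j}/4<\min I$, and *far* if $\hat d_{i,j}-2^{-j}/4>\max I$. At level $J$, its distance is computed exactly, and it is close if it lies below $I$ and far if it lies above. The points with $d_i\in I$ are sorted. A *split* labels an initial segment of them close and the others far.

Let $A_j$ be the set of points labeled close by level $j$, and $U_j$ the set of points not labeled far by level $j$. Put $A_{-1}=\emptyset$ and $U_{-1}=[n]$.

**Scans.** For each $j=0,\dots,J$, scan $j$ visits the points in the random order. It takes each point through levels $0,\dots,j$, stopping once the point is labeled. A point whose last level is $j'$ is charged $t_{j'}$. The scan ends just before its total charge would exceed $B$.

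Let $y_j$ be the number of points completed, and $\rho_j=y_j/n$. Suppose membership in a set $X$ is determined by levels up to $j$, and $\hat x$ of these $y_j$ points lie in $X$. Define
$$X^\pm=\frac{\hat x\pm(2\sqrt{\hat xL}+4L)}{\rho_j},\qquad\text{or } X^\pm=\hat x\ \text{ if }y_j=n .$$

**Tests.** A split passes the *find test* if the scans have labeled at least $\ell$ points far.

A *path* is a sequence $Z_{-1},\dots,Z_b$ with $0\le b\le J$, $Z_j\in\{A_j,U_j\}$, $Z_b=A_b$, and $y_0,\dots,y_b\ge1$. Its score is
$$|Z_{-1}|+\sum_{j=0}^b\Big[(Z_j\setminus Z_{j-1})^--(Z_{j-1}\setminus Z_j)^+\Big],\tag{1}$$
where term $j$ uses scan $j$. With true cardinalities, (1) would telescope to $|A_b|$. A split passes the *count test* if some path has score greater than $k-1$.

> **Algorithm 1: Counting $k$-NN**
>
> 1. For $B=1,2,4,\dots$ up to $nm$, run a binary search over the cells. At each cell visited, run a probe with budget $B$.
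>    - If some split passes both tests, discard $\ell$ points that it labels far, and stop.
>    - Otherwise, go left if the split that labels all points in the cell close passes the count test. Go right if it does not.
> 2. If the loop ends, compute all distances and discard the $\ell$ farthest points.

### 4.1 Computational Complexity of Each Probe

A point charged $t_j$ uses at most $13Lt_j$ queries, so a probe makes $O((J+1)LB)$ queries. The best path is found by dynamic programming with two states per level. After sorting, moving from one split to the next changes only $O(1)$ counts. A probe therefore takes $\widetilde O(n+B)$ time.

### 4.2 Guarantees and Optimality of the Counting $k$-NN Algorithm

A *cut* is a pair $(\theta,c)$ with $\theta\in[0,1]$, $c\in\{0,\dots,n\}$, and $d_c\le\theta\le d_{c+1}$. The *level* $\lambda_i$ of point $i$ is the smallest $j\in\{0,\dots,J\}$ with $|d_i-\theta|\ge2^{-j}$, or $J$ if there is none. Thus, for $1\le j\le J$, we have $\lambda_i\ge j$ exactly when $|d_i-\theta|<2^{1-j}$. Also,
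$$\min(m,|d_i-\theta|^{-2})\le t_{\lambda_i}\le\min(m,4|d_i-\theta|^{-2}).\tag{2}$$
Let $W_j=\sum_{i=1}^nt_{\min(\lambda_i,j)}$, which is the cost of examining all points up to level $j$. For $k\le p\le c$, write
$$s=p-k+1,\qquad V_j=\min\big(\#\{i\le p:\lambda_i\ge j\},\ \#\{i>p:\lambda_i\ge j\}\big).$$
With $\min\emptyset=\infty$, define
$$\mathrm{Find}(\theta,c)=\min\Big\{T:\sum_{i>c}\min(1,T/W_{\lambda_i})\ge\ell\Big\},$$
$$\mathrm{Count}(\theta,c)=\min_{k\le p\le c}\Big[t_{\lambda_p}+\max_{0\le j\le\lambda_p}W_j\min\Big(1,\frac1s+\frac{V_j}{s^2}\Big)\Big],$$
$$N^*=\min_{(\theta,c)}\big[\mathrm{Count}(\theta,c)+\mathrm{Find}(\theta,c)\big].$$
A budget $T$ reaches a fraction $T/W_j$ of the points at level $j$, which explains Find. In Count, the nearest $p$ points are counted with an error below $s$, and $V_j$ controls the variance at level $j$.

**Theorem 1.** *For any data and any $\delta\in(0,\frac12)$, with probability at least $1-\delta$, Algorithm 1 is correct, runs in time $\widetilde O(n+N^*)$, and makes*
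$$O\big(N^*\log^4(2m)\log^2(nm/\delta)\big)$$
*queries. The query bound also holds in expectation. Moreover, $N^*\le48N(h)$, and $N^*\ge N(2h)/8$ if $k+2h<n$.*

The gain is thus confined to instances with $N(2h)\ll N(h)$, where it can be large. Let $h$ be even, $k\le2h$, and $m^{-1/2}\le\Delta\le\frac18$, and take these distances:

| Number of points | $k$ | $h/2$ | $h/2+1$ | $\ell-1$ |
|---|---|---|---|---|
| Distance | $\frac12-2\Delta$ | $\frac12-\Delta$ | $\frac12+\Delta$ | $\frac34$ |

At the cut $(\frac12,k+h/2)$, every $W_j$ is $O(n+h\Delta^{-2})$. Taking $p=c$ gives $s=h/2+1$ and $V_j\le5s$, so $\mathrm{Count}=O(n/h+\Delta^{-2})$. In Find, a budget of $16n$ covers the last group. A further $O(n/h+\Delta^{-2})$ supplies one point of the third group. Hence
$$N^*=O(n+\Delta^{-2}),\qquad\text{whereas}\qquad N(h)\ge h\Delta^{-2}/9 .$$
For $h=\Theta(n)$ and $\Delta^{-2}=n$, this is order $n$ against order $n^2$. Our logarithmic factors are larger than those of LeJeune et al., but interleaving the two algorithms attains the smaller bound up to a constant.

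The example also bears on their Theorem 2. Its proof, and its use to claim optimality, concern algorithms that return $k+h$ points. In that reading the theorem is false, since for $k=2h$ it asserts $\Omega(n^2)$ samples here. Its restriction to uniform sampling does not help. For $m=n^3$, our budget stays below the price of one exact distance with high probability. When an exact distance is needed, one can sample until every coordinate has appeared. The error is in the linear program in their proof: in their notation, $e_i=\log(1/2\delta)/((h+1)\mathrm{kl}_i)$ is feasible, and can cost far less than the asserted optimum.

We next turn to lower bounds. Call an algorithm *$\delta$-correct* if it errs with probability at most $\delta$ on every binary data set. It may choose its queries arbitrarily.

**Theorem 2.** *Let $m\ge20$ and $\delta\le1/(50n)$, and let $\mathcal A$ be $\delta$-correct.*

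*(a) Take binary data with $d_k<d_{k+1}$ whose distances lie in $[\frac14,\frac34]$ and take $D$ distinct values. Averaged over the binary data sets with the same $\mathbf x$ and the same multiset of distances, the expected number of queries of $\mathcal A$ is*
$$\Omega\Big(\frac{N^*}{\min(D,\sqrt k)\,\log^2(nm)}\Big).$$
*If $k+2h<n$, it is also $\Omega(N(2h)/\log^2(nm))$.*

*(b) Every data set has a cut $(\theta,c)$ with the following property. Let $\mathcal C$ be the class of data sets that have a cut with the same $c$ and with levels within $3$ of $\lambda_1,\dots,\lambda_n$. Algorithm 1 makes $\widetilde O(N^*)$ expected queries on every member of $\mathcal C$, and $\mathcal A$ makes $\Omega(N^*/\log^3(nm))$ on some binary member.*

Take $\delta=(nm)^{-O(1)}$. Part (a) then gives instance optimality up to logarithmic factors whenever $k$ or $D$ is polylogarithmic. Part (b) determines, for every $k$, the minimax complexity over each class $\mathcal C$. We do not determine the dependence on smaller $\delta$. Some upper limit on $\delta$ is needed, because for $k=\ell=1$ a random guess errs with probability at most $1/n$.

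A polynomial loss in part (a) is unavoidable for large $k$, for any algorithm.

**Theorem 3.** *For arbitrarily large $k$, there are $n,m,h$ and a family of data sets as in Theorem 2(a) with the following properties, where $\delta=1/(50n)$. For each member, some $\delta$-correct algorithm makes $O(k^{3/4}m\log k)$ expected queries on it. Every $\delta$-correct algorithm makes $\Omega(k^{7/8}m/\log k)$ expected queries on some member.*

## 5 PROOF OF THEOREM 1

Lemmas 4 and 6 and Fact 7 are proved in Appendix A. The first lets us compare different cuts.

**Lemma 4.** *Let $(\theta,c)$ and $(\theta',c')$ be cuts, and mark quantities at the second with primes.*

*(i) If $c'=c$ and $\lambda_i'\le\lambda_i+r$ for all $i$ and some integer $r\ge0$, then $\mathrm{Count}'\le4^r\mathrm{Count}$ and $\mathrm{Find}'\le4^r\mathrm{Find}$. Here the cuts may belong to different data sets.*

*(ii) If $\theta'\ge\theta$ and $c'\ge c$, then $\mathrm{Count}'\le4\,\mathrm{Count}$. If $\theta'\le\theta$ and $c'\le c$, then $\mathrm{Find}'\le4\,\mathrm{Find}$.*

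Extend the labels to all points, including those that no scan reaches. A split of a cell $I$ is then described by an integer $c$ between $\#\{i:d_i<\min I\}$ and $\#\{i:d_i\le\max I\}$. Every cut $(\theta,c)$ with $\theta\in I$ gives such a split.

Let $\mathcal G$ be the following family of functions $[n]\to[0,1]$, taken over all cells, splits, and levels:

- the indicators of the set differences in (1);
- the indicators of intervals in $[n]$;
- the charges in scan $j$, divided by $t_j$.

**Lemma 5.** *With probability at least $1-\delta/(nm)$, two things hold. First, $|\hat d_{i,j}-d_i|\le2^{-j}/4$ for all $i$ and $j<J$. Second, for every $g\in\mathcal G$ and $y\in[n]$, the sum of $g$ over the first $y$ points of the random order is within $\sqrt{2\mu L}+L$ of $\mu=\frac yn\sum_ig(i)$.*

*Proof.* By Hoeffding's inequality, each estimate fails with probability at most $2e^{-L}$. Given the estimates, $\mathcal G$ is a fixed family of size $(nm)^{O(1)}$, and the order is uniform. Bernstein's inequality holds for sampling without replacement (Hoeffding, 1963, Theorem 4), so each sum fails with probability at most $2e^{-L}$. Take a union bound. ∎

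We work on this event from now on. Each such sum lies between $\mu/2-2L$ and $2\mu+2L$.

For a set $X$ in (1), let $\mu=\rho_j|X|$. Since $\mu\le2\hat x+4L$, we have $|\hat x-\mu|\le2\sqrt{\hat xL}+4L$. Using also $\hat x\le2\mu+2L$, we obtain
$$X^-\le|X|\le X^+,\qquad X^+-X^-\le6\sqrt{|X|L/\rho_j}+14L/\rho_j .\tag{3}$$

We first show correctness. At split $c$, points labeled close lie in $\{1,\dots,c\}$, and points labeled far lie outside it. By (3), every score is at most $|A_b|\le c$. Passing the count test thus implies $c\ge k$, so none of the points $1,\dots,k$ is discarded.

We next bound the cost. Let $\kappa=1200(J+1)^2L$.

**Lemma 6.** *Let $(\theta,c)$ be a cut with $\theta\in I$. Split $c$ passes the count test if $B\ge3\kappa\,\mathrm{Count}(\theta,c)$. It passes the find test if $B\ge3\kappa\,\mathrm{Find}(\theta,c)$.*

Let $(\theta^*,c^*)$ attain $N^*$, and suppose $B\ge12\kappa N^*$. If the probed cell $I$ contains $\theta^*$, the algorithm stops, by Lemma 6. Otherwise, consider the cut with $\theta=\max I$ and $c=\#\{i:d_i\le\max I\}$.

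- If $I$ lies to the right of $\theta^*$, this split passes the count test by Lemmas 4(ii) and 6. The algorithm stops or goes left.
- If $I$ lies to the left, this split passes the find test. The algorithm stops or goes right.

The search therefore stops at this budget at the latest. If the loop ends before reaching such a budget, then $nm=O(\kappa N^*)$, and step 2 is within the bound.

Each search makes at most $J+2$ probes. Summing over the budgets gives $O((J+1)^2L\kappa N^*)$ queries and time $\widetilde O(n+N^*)$. Since estimates and exact distances are stored, no run makes more than $O(Lnm)$ queries. The failure event thus adds only $O(L)$ to the expectation. The following fact finishes the proof.

**Fact 7.** *We have $N^*\le48N(h)$. If $k+2h<n$, then $4N^*\ge\mathrm{Find}(d_k,k)\ge N(2h)/2$.*

## 6 PROOF OF THEOREM 2

Let $\Lambda=\log(nm)$. Let $\mathrm{Count}^0$ denote Count with every $V_j$ replaced by $0$. The main step is the following bound at a single cut.

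**Proposition 8.** *Take binary data with $D$ distinct distances, all in $[\frac14,\frac34]$, and a cut with $\theta\in[\frac14,\frac34]$ and $d_c<d_{c+1}$. Let $T_0$ be the average cost of $\mathcal A$ as in Theorem 2(a). Then*
$$\min(\mathrm{Count}^0,\mathrm{Find})\le C\Lambda^2T_0,\qquad\min(\mathrm{Count},\mathrm{Find})\le CD\Lambda^2T_0 .$$

We first fix the setting. Before running $\mathcal A$, permute the points at random. Independently for each point, also permute at random its pattern of disagreements with $\mathbf x$. We may assume that no query is repeated.

An instance is now a vector of integer *weights* $\omega_i=md_i$. A query to point $i$ draws without replacement from $m$ bits, of which $\omega_i$ are ones. Permuting the weights permutes the law of the run.

The probability that no query is made does not depend on the data. It is at most $n\delta$, because a uniformly random $F$ contains a unique nearest neighbor with probability at least $1/n$. Hence $T_0\ge\frac12$. Abort every run that would exceed $T_1=100T_0$ queries, and let $n_i$ be the number of queries to point $i$.

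Let $M$ be the largest integer with $M\le m\theta$ and $M<md_{c+1}$. Call weights at most $M$ *close* and all others *far*. For the given data, the close points are $1,\dots,c$. Call a weight vector *admissible* if its entries lie in $[m/5,4m/5]$, and measure its levels from $\theta$. The weights $M$ and $M+1$ lie in this range and have level $J$.

With $\gamma=10^{-6}$, set
$$\tau_j=\lceil\gamma t_j/\Lambda\rceil,\qquad T_2=5\Lambda T_1/\gamma .$$
Point $i$ is *heavy* if $n_i\ge\tau_{\lambda_i}$. Let $\mathcal E$ be the event that the run is not aborted and $F$ contains a point that is not both far and heavy.

The next four lemmas are proved in Appendix B. In each, $\omega$ is admissible, and $\lambda_i$, $W_j$, and Find refer to $\omega$.

**Lemma 9.** *If $\lambda_i\ge j$, then $\mathbb E_\omega[\min(n_i,\tau_j)]/\tau_j\le T_2/W_j$.*

**Lemma 10.** *(a) If $\omega$ has fewer than $k$ close points, then $\mathrm P_\omega[\mathcal E]\le0.1$. (b) If the expected cost on $\omega$ is at most $T_0$ and $\mathrm{Find}>100T_2$, then $\mathrm P_\omega[\mathcal E]\ge0.98$.*

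**Lemma 11.** *Let $S$ be a set of close points with $\sum_{i\in S}T_2/W_{\lambda_i}\le10^{-5}$. Let $\omega'$ result from changing their weights to $M+1$. Then $\mathrm P_{\omega'}[\mathcal E]\ge\mathrm P_\omega[\mathcal E]-0.1$.*

**Lemma 12.** *There is a constant $\gamma_1>0$ for which the following holds. Let $\omega$ have $k-1+s$ close points, $s\ge1$, of which $K$ share a weight $\alpha$ of level at least $j$. Let $K$ further points have weights drawn independently from a distribution $\nu$ on far weights of level at least $j$, all other weights being fixed. If $K\ge100s$ and $T_2\le\gamma_1W_j\min(1,K/s^2)$, then $\mathcal E$ has probability at most $\frac12$.*

*Proof of Proposition 8.* Put $T=10^6\Lambda T_2=O(\Lambda^2T_0)$. We may assume $\mathrm{Find}>100T_2$. By Lemma 10, $\mathrm P_\omega[\mathcal E]\ge0.98$ and $c\ge k$.

Let $p$ be the largest index in $[k,c]$ with
$$t_{\lambda_p}\le T\qquad\text{and}\qquad W_{\lambda_p}\le(p-k+1)T,$$
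or $p=k-1$ if there is none. For $p<i\le c$, one of the two conditions fails. The points $i,\dots,c$ have level at least $\lambda_i$, so $W_{\lambda_i}\ge(c-i+1)t_{\lambda_i}$. In either case,
$$\frac T{W_{\lambda_i}}\le\frac1{i-k+1}+\frac1{c-i+1}.$$
The sum of these terms is at most $2(1+\log n)\le2\Lambda$, so Lemma 11 applies to $S=\{p+1,\dots,c\}$. The resulting $\omega'$ has exactly $p$ close points, and $\mathrm P_{\omega'}[\mathcal E]\ge0.88$. Lemma 10(a) forces $p\ge k$. Hence $\mathrm{Count}^0\le2T$, which is the first claim.

For the second, suppose $\mathrm{Count}>C_1DT$ for a large constant $C_1$. With $s=p-k+1$, some $j\le\lambda_p$ satisfies
$$W_j\min(1,1/s+V_j/s^2)>(C_1D-1)T .$$
Set $K=\lceil V_j/D\rceil$. Since $W_j\le sT$, it follows that
$$W_j\min(1,K/s^2)>(C_1-2)T,\qquad K>(C_1-2)s .$$
Passing to $\omega'$ only raises levels. So on each side, $\omega'$ has at least $V_j$ points of level at least $j$, and they take at most $D$ weights. On each side, $K$ of them therefore share a weight. Lemma 12, with $\nu$ a point mass, gives $\mathrm P_{\omega'}[\mathcal E]\le\frac12$, a contradiction. ∎

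It remains to choose the cut. The following lemma is proved in Appendix A.

**Lemma 13.** *(i) Some cut has both Count and Find in $[N^*/9,\,32N^*]$. (ii) If $d_k<d_{k+1}$, some cut with $d_c<d_{c+1}$ and $\theta\in[d_1,d_n]$ has both at least $N^*/14$.*

For part (a), note that $V_j\le k+s$ gives $\min(1,1/s+V_j/s^2)\le3\sqrt k/s$. Thus $\mathrm{Count}\le3\sqrt k\,\mathrm{Count}^0$, and Proposition 8 at the cut of Lemma 13(ii) gives the first bound. At the cut $(d_k,k)$ we have $\mathrm{Count}^0\ge W_J\ge\mathrm{Find}$. Proposition 8 and Fact 7 then give the second bound.

For part (b), take the cut of Lemma 13(i). The upper bound follows from Lemma 4(i) and Theorem 1. For the lower bound, let $g_j=\lceil m2^{-j-3}\rceil$ and $\theta'=\lfloor m/2\rfloor/m$. Form binary data with weights
$$\omega_i=\lfloor m/2\rfloor-g_{\lambda_i}\quad(i\le c),\qquad\omega_i=\lfloor m/2\rfloor+g_{\lambda_i}\quad(i>c).$$
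These weights are nondecreasing, lie in $[m/4,3m/4]$, and take at most $2J+2$ values. Since $2^{-j-3}\le g_j/m<2^{1-j}$, the levels at $(\theta',c)$ satisfy $\lambda_i\le\lambda_i'\le\lambda_i+3$.

So the new data lie in $\mathcal C$, and both Count and Find are at least $N^*/9$ by Lemma 4(i) with $r=0$. Proposition 8 with $D=O(\Lambda)$ completes the proof. ∎

## 7 PROOF OF THEOREM 3

Let $v$ be a large power of $2^{16}$, and set
$$n=2v,\quad m=v^6,\quad k=v-\sqrt v+1,\quad\ell=v^{7/8},\quad\Delta^{-2}=mv^{-1/8}.$$
A member of the family has $k$ points at distance $\frac12-\Delta-\frac1m$ and $v-k$ points at distance $\frac12-\Delta$. Its other $v$ points have distinct distances in $\{\frac12+\frac am:1\le a\le v^3\}$.

**An algorithm for one member.** Let $\theta_0=\frac12-\frac\Delta2$, $L'=C\log v$, and $q=(2L'/\sqrt v)^{1/2}$.

1. Compute each distance exactly with probability $q$, independently. Check that the values found above $\theta_0$ are distinct and occur in the given member.
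2. Estimate the distances of $4\ell$ random points to within $\Delta/8$, each with failure probability $e^{-L'}$. Check that at least $\ell$ estimates exceed $\theta_0+\Delta/8$.

If both checks pass, discard $\ell$ points with such estimates. Otherwise compute all distances.

If the estimates are accurate, an error requires at least $v+\sqrt v$ distances above $\theta_0$. There are then at least $\sqrt v/2$ disjoint violations of check 1, each a foreign value or a pair of equal values. All of them are missed with probability at most $(1-q^2)^{\sqrt v/2}\le e^{-L'}$. So the algorithm is $\delta$-correct.

On the given member, check 1 always passes, and check 2 fails with probability at most $1/(nm)$. The expected cost is $O(qnm+\ell\Delta^{-2}L')=O(v^{3/4}m\log v)$.

**The lower bound.** Use the setting of Section 6 at the cut $(\frac12,v)$, with $T_0$ the largest expected cost over the family. Far points have $t_{\lambda_i}=m$, so $\mathrm{Find}\ge\ell m$. If $j$ is the level of the nearest points, then $W_j=nt_j\ge v^{7/8}m/2$.

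Suppose $T_2\le\gamma'v^{7/8}m$ for a small constant $\gamma'$. Draw the $v$ far distances independently and uniformly from the $v^3$ allowed values. They are distinct with probability at least $1-1/v$, so Lemma 10(b) shows that $\mathcal E$ has probability at least $0.9$.

Now condition on all but $k$ of them, and apply Lemma 12 with $K=k$ and $s=\sqrt v$. It shows that $\mathcal E$ has probability at most $\frac12$, a contradiction. Hence $T_0=\Omega(v^{7/8}m/\log v)$. ∎

## References

- Aronow, P. M., Kallus, N., and Lopatto, P. (2026). A positive resolution of the gap-entropy conjecture. arXiv:2609.10529.
- Bagaria, V., Baharav, T. Z., Kamath, G. M., and Tse, D. N. (2021). Bandit-based Monte Carlo optimization for nearest neighbors. arXiv:1805.08321.
- Chaudhuri, A. R. and Kalyanakrishnan, S. (2019). PAC identification of many good arms in stochastic multi-armed bandits. *ICML*.
- Chen, L., Li, J., and Qiao, M. (2017). Nearly instance optimal sample complexity bounds for top-k arm selection. *AISTATS*.
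- Degenne, R. and Koolen, W. M. (2019). Pure exploration with multiple correct answers. *NeurIPS*.
- Giles, M. B. and Haji-Ali, A.-L. (2019). Multilevel nested simulation for efficient risk estimation. *SIAM/ASA J. Uncertain. Quantif.*, 7(2).
- Goldreich, O. and Ron, D. (2000). On testing expansion in bounded-degree graphs. *ECCC*.
- Han, Y. and Niles-Weed, J. (2024). Approximate independence of permutation mixtures. arXiv:2408.09341.
- Heckel, R., Simchowitz, M., Ramchandran, K., and Wainwright, M. J. (2018). Approximate ranking from pairwise comparisons. *AISTATS*.
- Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. *JASA*, 58.
- Katz-Samuels, J. and Jamieson, K. (2020). The true sample complexity of identifying good arms. *AISTATS*.
- Lee, J. C. H. and Valiant, P. (2021). Uncertainty about uncertainty: Optimal adaptive algorithms for estimating mixtures of unknown coins. *SODA*.
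- LeJeune, D., Baraniuk, R. G., and Heckel, R. (2019). Adaptive estimation for approximate $k$-nearest-neighbor computations. *AISTATS*.
- Li, L., Jamieson, K., DeSalvo, G., Rostamizadeh, A., and Talwalkar, A. (2018). Hyperband: A novel bandit-based approach to hyperparameter optimization. *JMLR*, 18.
- Li, Z. and Cheung, W. C. (2026). Closing the gap on the sample complexity of 1-identification. arXiv:2601.15620.
- Simchowitz, M., Jamieson, K., and Recht, B. (2017). The simulator: Understanding adaptive sampling in the moderate-confidence regime. *COLT*.
- Tabata, K., Nakamura, A., and Komatsuzaki, T. (2021). Classification bandits: Classification using expected rewards as imperfect discriminators. *PAKDD Workshops*.
- Wang, Y., Baharav, T. Z., Han, Y., Jiao, J., and Tse, D. (2022). Beyond the best: Estimating distribution functionals in infinite-armed bandits. *NeurIPS*.
- Yao, J., Zhao, J., and Zhou, X. (2026). Gap entropy and almost instance-wise optimal best-arm identification. arXiv:2609.13703.

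## A PROOFS OF LEMMAS AND FACTS

### A.1 Proof of Lemma 4

Fix $p$, and suppose
$$\min(\lambda_i',\lambda_p')\le\min(\lambda_i,\lambda_p)+r\quad\text{for all }i.\tag{4}$$
For $j\le\lambda_p'$, put $j^-=\max(j-r,0)$. Then $j^-\le\lambda_p$, $W_j'\le4^rW_{j^-}$, and $V_j'\le V_{j^-}$. Also $t_{\lambda_p'}\le4^rt_{\lambda_p}$. So both $W_{\lambda_p}$ and the $p$-th term of Count grow by a factor of at most $4^r$. This proves (i).

For (ii), it suffices to verify (4) with $r=1$ when $\theta$ lies between $d_p$ and $\theta'$. Let $j=\min(\lambda_i',\lambda_p')\ge2$. Then $\lambda_p\ge\lambda_p'\ge j$, and
$$|d_i-\theta|\le|d_i-\theta'|+|\theta'-d_p|<2^{2-j}.$$
Hence $\lambda_i\ge j-1$. ∎

### A.2 Proof of Lemma 6

Point $i$ is labeled by level $\lambda_i$. This is clear if $\lambda_i=J$. If $\lambda_i=j<J$, the interval $\hat d_{i,j}\pm2^{-j}/4$ stays at distance at least $2^{-j}/2$ from $\theta$, which exceeds the length of $I$.

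The charges in scan $j$ therefore sum to at most $W_j$, and each is at most $t_j$. For $f\in(0,1]$, the first $\min(n,\lceil\kappa fn\rceil)$ points have mean charge at most $\kappa fW_j+t_j$. By Lemma 5,
$$B\ge2\kappa fW_j+(2L+2)t_j\quad\Longrightarrow\quad\rho_j\ge\min(1,\kappa f).\tag{5}$$

**The count test.** Let $p$ attain Count, and let $b=\lambda_p$. By (5), for every $j\le b$, either $\rho_j=1$ or $\rho_j\ge\kappa(1/s+V_j/s^2)$. The points $1,\dots,p$ lie in $A_b$, so $|A_b|=p+e$ with $e\ge0$.

For $-1\le j<b$ we have $A_j\subseteq A_b\subseteq U_j$. Points in $U_j\setminus A_j$ are unlabeled after level $j$, so they have $\lambda_i\ge j+1$. Hence
$$|A_b\setminus A_j|\le e+\#\{i\le p:\lambda_i\ge j+1\},\qquad|U_j\setminus A_b|\le\#\{i>p:\lambda_i\ge j+1\}.$$
Choose $Z_j\in\{A_j,U_j\}$ with $|Z_j\triangle A_b|\le V_{j+1}+e$. Since $V_j$ is nonincreasing, $|Z_j\triangle Z_{j-1}|\le2(V_j+e)$ for $0\le j\le b$.

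Term $j$ of (1) is exact if $\rho_j=1$. Otherwise $1/\rho_j\le s/\kappa$ and $(V_j+e)/\rho_j\le(s+e)^2/\kappa$. By (3), its error is at most
$$12\sqrt{2(V_j+e)L/\rho_j}+28L/\rho_j<\frac{s+e}{J+1}.$$
The score thus exceeds $p+e-(s+e)=k-1$.

**The find test.** Let $T=\mathrm{Find}(\theta,c)$ and $q_j=\min(1,T/W_j)$. Let $X_j=\{i>c:\lambda_i=j\}$, which is an interval, so that $\sum_jq_j|X_j|\ge\ell$.

If $\kappa q_j\ge1$, then $W_j\le B$, and scan $j$ labels all of $X_j$. Suppose these levels leave $\ell'\ge1$ points still to be found. Then some $j$ with $\kappa q_j<1$ has $q_j|X_j|\ge\ell'/(J+1)$. For this $j$,
$$T=q_jW_j\ge q_j|X_j|t_j\ge t_j/(J+1),$$
so (5) applies with $f=q_j$. By Lemma 5, scan $j$ labels at least $\kappa\ell'/(2J+2)-2L\ge\ell'$ points of $X_j$. ∎

### A.3 Proof of Fact 7

Take $\theta=(d_k+d_{k+h+1})/2$ and a cut with $k\le c\le k+h$. Points $k$ and $k+h+1$ have the same level $j$. Choosing $p=k$ gives $\mathrm{Count}\le2W_j$, and clearly $\mathrm{Find}\le W_j$.

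We have $|d_i-\theta|\ge\Delta_{i,k+h+1}/2$ for $i\le k$, and $|d_i-\theta|\ge\Delta_{k,i}/2$ for $i>k+h$. Each of the other $h$ points contributes at most $t_j$. By (2), $W_j\le16N(h)$, so $N^*\le48N(h)$.

Next, an optimal cut has $c\ge k$ and $\theta\ge d_k$. Lemma 4(ii) gives $4N^*\ge\mathrm{Find}(d_k,k)$. At the cut $(d_k,k)$, let $j=\lambda_{k+2h+1}$. If $T<W_j/2$, then $2h+1$ of the $n-k$ terms in Find are below $\frac12$, so their total is below $\ell$. Hence $\mathrm{Find}\ge W_j/2$. Comparing term by term, (2) gives $W_j\ge N(2h)$. ∎

### A.4 Proof of Lemma 13

**(i)** Walk from the cut $(d_k,k)$ to the cut $(d_{k+h+1},k+h)$ using two kinds of steps.

The first kind increases $\theta$ by at most $2^{-J}$. Each level changes by at most one. By Lemma 4(i), Count and Find each change by a factor of at most $4$.

The second kind replaces $c$ by $c+1\le k+h$ at $\theta=d_{c+1}$. Replacing $p=c+1$ by $p=c$ at most halves $s$ and adds at most one to $V_j$. Hence $\mathrm{Count}(\theta,c)\le4\,\mathrm{Count}(\theta,c+1)$.

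We also claim that $\mathrm{Find}(\theta,c+1)\le2T$, where $T=\mathrm{Find}(\theta,c)$. This is clear if $2T\ge W_J$. Otherwise, the term of point $c+1$ is below $\frac12$. Let $u$ be the number of terms that are at least $\frac12$. If $u\ge\ell$, the claim holds. If not, the remaining terms with $i>c+1$ sum to at least $\ell-u-\frac12\ge(\ell-u)/2$, and doubling $T$ doubles each of them.

The ratio Count/Find thus falls by a factor of at most $16$ per step. At the start, $\mathrm{Count}\ge W_J\ge\mathrm{Find}$. At the end, $\mathrm{Find}=W_J\ge\mathrm{Count}/2$. So the first cut with ratio at most $2$ has ratio at least $\frac18$.

At this cut, the two quantities sum to at least $N^*$. Any two cuts are comparable in the sense of Lemma 4(ii), so one of the two is at most $4N^*$. This proves (i).

**(ii)** If this cut has $d_c<d_{c+1}$, we are done. Otherwise, let $a+1,\dots,b$ be the points at distance $\theta$, so that $a<c<b$. Since $c\ge k$ and $d_k<d_{k+1}$, we have $a\ge k$.

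Both $\mathrm{Count}(\theta,a)$ and $\mathrm{Find}(\theta,b)$ are at least $N^*/9$. It therefore suffices to show that $T=\mathrm{Find}(\theta,a)$ or $\mathrm{Count}(\theta,b)$ is at least $N^*/14$.

If $2T\ge W_J$, then $N^*\le\mathrm{Count}(\theta,a)+T\le2W_J+T\le5T$.

Otherwise, let $c'=\lfloor(a+b)/2\rfloor$. At least half of the tied points lie beyond $c'$, and doubling $T$ doubles their terms. So $\mathrm{Find}(\theta,c')\le2T$. Replacing any $p\in(c',b]$ by $c'$ divides $s$ by at most $3$ and adds at most $s$ to $V_j$. So $\mathrm{Count}(\theta,c')\le12\,\mathrm{Count}(\theta,b)$. Hence $N^*\le2T+12\,\mathrm{Count}(\theta,b)$. ∎

## B ADDITIONAL THEOREM 2 PROOF DETAILS

Take two weights in $[m/5,4m/5]$ of level at least $j$. They differ by at most $4m/\sqrt{t_j}$. Since $\tau_j-1\le m/10$, for each of the first $\tau_j-1$ answers the two conditional probabilities of a one lie in $[0.1,0.9]$ and differ by at most $5/\sqrt{t_j}$. For each such answer, it follows that
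$$|\text{log-likelihood ratio}|\le50/\sqrt{t_j},\qquad\text{conditional KL divergence}\le300/t_j .\tag{6}$$
The same bounds hold for mixtures of such weights, whose conditional probabilities are convex combinations.

**Fact 14.** *Let admissible $\omega,\omega'$ differ in at most two points, where all the weights involved have level at least $j$. Let $\mathcal H$ be an event determined by the run up to the first time either point is about to receive its $\tau_j$-th answer. Then $\mathrm P_\omega[\mathcal H]\le3\mathrm P_{\omega'}[\mathcal H]+(nm)^{-3}$.*

*Proof.* The log-likelihood ratio of the stopped run has at most $2\gamma t_j/\Lambda$ increments. By (6), its drift under $\omega$ is at most $\frac12$. By Azuma's inequality, it exceeds $1$ with probability at most $\exp(-\Lambda/(1.6\cdot10^5\gamma))\le(nm)^{-3}$. ∎

### B.1 Proof of Lemma 9

Fix $i'\ne i$, $j'=\min(j,\lambda_{i'})$, and $t\le\tau_{j'}$. Let $\mathcal H_i$ be the event that $i$ is queried for the $t$-th time before $i'$ is, and define $\mathcal H_{i'}$ likewise. Swapping the two weights exchanges the probabilities of these events. By Fact 14,
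$$\mathrm P[n_i\ge t]\le\mathrm P[\mathcal H_i]+\mathrm P[\mathcal H_{i'}]\le4\mathrm P[n_{i'}\ge t]+(nm)^{-3}.$$
Let $\psi=\mathbb E[\min(n_i,\tau_j)]/\tau_j$. Summing over $t\le\tau_{j'}$ gives
$$\tau_{j'}\psi\le\mathbb E[\min(n_i,\tau_{j'})]\le4\mathbb E[n_{i'}]+m(nm)^{-3}.$$
This also holds trivially for $i'=i$. Summing over $i'$ gives $\psi\gamma W_j/\Lambda\le4T_1+1\le5T_1$. ∎

### B.2 Proof of Lemma 10

**(a)** Since fewer than $k$ points are close, discarding a close point is an error. For a far point $i$, change its weight to $M$. Then at most $k$ points are close, so discarding $i$ is an error.

By Fact 14, the probability under $\omega$ that $i$ is discarded without being heavy is at most $3\delta+(nm)^{-3}$. Thus $\mathrm P_\omega[\mathcal E]\le\delta+n(3\delta+(nm)^{-3})\le0.1$.

**(b)** The run is aborted with probability at most $0.01$. Let $u$ be the number of far points with $W_{\lambda_i}\le100T_2$. Since $\mathrm{Find}>100T_2$, we have $u<\ell$, and the other far points satisfy $\sum T_2/W_{\lambda_i}<(\ell-u)/100$.

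By Lemma 9 and Markov's inequality, at least $\ell-u$ of these are heavy with probability at most $0.01$. Outside these two events, $\mathcal E$ occurs. ∎

### B.3 Proof of Lemma 11

Stop the run when some $i\in S$ is about to receive its $\tau_{\lambda_i}$-th answer. By Lemma 9, this happens under $\omega$ with probability at most $10^{-5}$.

By (6), the chain rule, and Lemma 9, the KL divergence between the stopped runs under $\omega$ and $\omega'$ is at most $300\cdot10^{-5}$. By Pinsker's inequality, their total variation distance is at most $0.04$. On runs that are not stopped, no point of $S$ is heavy under either vector, so $\mathcal E$ is the same event under both. ∎

### B.4 Proof of Lemma 12

We need an elementary inequality, in the spirit of Han and Niles-Weed (2024).

**Fact 15.** *Let $b\in[-1,1]^{2K}$ and $\beta=\frac1{2K}\sum_ib_i^2$. If $\xi$ is uniform over the sign vectors with sum zero, then $(1-\beta)\,\mathbb E\prod_i(1+\xi_ib_i)\le1$.*

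*Proof.* The expectation is $\binom{2K}K^{-1}$ times the constant coefficient of $\prod_i\big((1+b_i)z+(1-b_i)z^{-1}\big)$. Put $z=e^{\mathrm iu}$, take absolute values, and apply the AM–GM inequality. This bounds the expectation by
$$\frac{4^K}{\binom{2K}K}\cdot\frac1{2\pi}\int_0^{2\pi}(\cos^2u+\beta\sin^2u)^K\,du=\sum_{r=0}^K\frac{\binom Kr^2}{\binom{2K}{2r}}\beta^r\le\sum_{r=0}^K\beta^r .$$
The equality uses that $\cos^{2a}u\,\sin^{2r}u$ has average $\frac{(2a)!\,(2r)!}{4^{a+r}a!\,r!\,(a+r)!}$. The last step is Vandermonde's identity. ∎

Let $H$ be the set of the $2K$ points in the lemma. Given signs $\xi\in\{\pm1\}^H$, give point $i$ weight $\alpha$ if $\xi_i=1$, and an independent weight from $\nu$ otherwise. All the resulting vectors have the same $W_j$. Consider three laws:

- $\mathrm P_{\rm bal}$: the signs are uniform subject to having sum zero.
- $\mathrm P_0$: the signs are independent and uniform.
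- $\mathrm P_\eta$: the signs are independent with mean $-\eta$, where $\eta=(s+3\sqrt K)/K\le\frac12$.

By symmetry, the probability to be bounded is $\mathrm P_{\rm bal}[\mathcal E]$. Under $\mathrm P_\eta$, the number of positive signs has mean $K-s-3\sqrt K$ and variance at most $K/2$. By Chebyshev's inequality, fewer than $k$ points are close with probability at least $17/18$. Lemma 10(a) then gives $\mathrm P_\eta[\mathcal E]\le0.16$.

Extend the transcript by revealing the weight of $i\in H$ at its $\tau_j$-th query. Unrevealed points of $H$ are not heavy, so $\mathcal E$ is determined by this transcript. Let $b_i=\mathbb E_0[\xi_i\mid\text{transcript}]$. The likelihood factorizes over the points, so the law of the transcript given $\xi$ has density $\prod_{i\in H}(1+\xi_ib_i)$ with respect to $\mathrm P_0$.

We bound $b_i^2$ under any fixed realization of the weights. A revealed point has $b_i^2=1$. An unrevealed point has $b_i=\tanh(Y_i/2)$, where $Y_i$ is the log-likelihood ratio of $\alpha$ against $\nu$ on its first $\min(n_i,\tau_j-1)$ answers.

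By (6), the increments of $Y_i$ are at most $50/\sqrt{t_j}$ in absolute value. Their conditional means are differences of two KL divergences, and so are at most $300/t_j$ in absolute value. Splitting $Y_i$ into a martingale and a drift, and using $\tau_j\le t_j$, gives $\mathbb E[Y_i^2]\le C\,\mathbb E[\min(n_i,\tau_j)]/\tau_j$. By Lemma 9,
$$\mathbb E[b_i^2]\le\mathrm P[n_i\ge\tau_j]+\mathbb E[Y_i^2]/4\le\varepsilon:=CT_2/W_j .$$
By averaging, this holds under all three laws.

Fact 15 now gives $\mathrm P_0[\mathcal E]\ge\mathrm P_{\rm bal}[\mathcal E]-\varepsilon$. The density of $\mathrm P_\eta$ with respect to $\mathrm P_0$ is $\prod_i(1-\eta b_i)$, and $\mathbb E_0[b_i]=0$. Since $-\log(1-x)\le x+x^2$ for $|x|\le\frac12$,
$$\mathrm{KL}(\mathrm P_0\,\|\,\mathrm P_\eta)\le2K\eta^2\varepsilon\le4(s^2/K+9)\,\varepsilon\le40C\gamma_1 .$$
By Pinsker's inequality, $\mathrm P_{\rm bal}[\mathcal E]\le0.16+C\gamma_1+\sqrt{20C\gamma_1}$, which is at most $\frac12$ for small $\gamma_1$. ∎
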